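\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Linear relations and congruences among the Hodge numbers\\ of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear relations and linear congruences that hold among the Hodge numbers of every Calabi--Yau manifold with holonomy $\mathrm{SU}(n)$, for each $n\geq 3$. They follow from the symmetries and the prescribed border of the Hodge diamond, the Libgober--Wood relation, and the divisibility of the Euler characteristic by $8$ when $n\equiv 2 \pmod 8$. We deduce the greatest common divisor of the Euler characteristics of these manifolds in every dimension. In particular, an odd Euler characteristic occurs if and only if $8$ divides $n$. We also determine the linear relations and congruences that mix Hodge and Chern numbers, except for congruences modulo powers of two when $4$ divides $n$.
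\end{abstract}

\tableofcontents

\section{Introduction}

Which arrays of integers are the Hodge numbers of an algebraic variety? This is the numerical part of Simpson's construction problem \cite{Simpson}, and the first step towards it is to find the linear constraints. Kotschick and Schreieder \cite{KS} showed that Hodge symmetry and Serre duality account for all linear relations and congruences among the Hodge numbers of compact K\"ahler manifolds; Schreieder \cite{Schreieder} realized large families of diamonds; Paulsen and Schreieder \cite{PS} solved the construction problem modulo an arbitrary integer; and the linear problem was solved by van Dobben de Bruyn in positive characteristic \cite{vDdB} and by Stelzig for compact complex manifolds \cite{Stelzig}.

The question is of special interest for Calabi--Yau manifolds, whose Hodge numbers count massless fields in string compactifications and are exchanged by mirror symmetry. The constructions behind the results above do not apply to them, since products and blowups destroy the holonomy. The answer is also different. Libgober and Wood \cite{LW} expressed the Chern number $c_1c_{n-1}$ in terms of Hodge numbers, so the vanishing of $c_1$ imposes a further linear relation (see also \cite{Salamon,Batyrev}).

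\begin{exmp}
For threefolds the Libgober--Wood relation is vacuous. For fourfolds it is
$$h^{2,2}=44+4h^{1,1}-2h^{2,1}+4h^{3,1},$$
and it forces the Euler characteristic to be a multiple of $6$, as observed by Sethi, Vafa, and Witten in their study of tadpoles \cite{SVW}. For fivefolds it is
$$11(h^{1,1}-h^{4,1})=h^{2,2}-h^{3,2}+10(h^{2,1}-h^{3,1}),$$
and the Euler characteristic is a multiple of $24$ \cite{Gritsenko,HLS}.
\end{exmp}

Gritsenko \cite{Gritsenko} analyzed such constraints in all dimensions by means of weak Jacobi forms. He proved in addition that the Euler characteristic is divisible by $8$ when $n\equiv 2\pmod 8$. Lin and Yamashita \cite{LY} have refined this approach using equivariant topological modular forms. These are necessary conditions, valid for almost complex manifolds with $c_1=0$, and they leave open whether Calabi--Yau manifolds obey others. In the lowest dimensions one can consult lists of examples such as \cite{KreuzerSkarke}. In arbitrary dimension, the closest existence result that we know is due to Limonchenko, L\"u, and Panov \cite{LLP}: Calabi--Yau hypersurfaces generate the $\mathrm{SU}$-bordism ring once $2$ is inverted. That theorem allows products, discards the prime $2$, and sees the Hodge diamond only through the alternating sums $\chi(\Omega^p)$.

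Here we solve the linear construction problem for Calabi--Yau manifolds, over the integers and in every dimension. Theorem \ref{Thm:Main} says that the known constraints are the only ones. Two consequences are the exact divisibility of the Euler characteristic in each dimension (Corollary \ref{Cor:gcd}) and the existence of Calabi--Yau manifolds with odd Euler characteristic. We are not aware of earlier examples of the latter with full holonomy $\mathrm{SU}(n)$. The main tool is Theorem \ref{Thm:Fano}, which solves the corresponding problem for the Hodge and Chern numbers of Fano manifolds.

\subsection{Conventions}

All varieties are smooth, connected, and projective over $\mathbb C$. A \emph{Calabi--Yau $n$-fold} is a simply connected variety $Y$ of dimension $n\geq3$ with trivial canonical bundle and $H^i(Y,\OO_Y)=0$ for $0<i<n$. A \emph{very ample Fano manifold} is a variety whose anticanonical bundle is very ample. We write $e(X)$ for the topological Euler characteristic and $h(X)=(h^{p,q}(X))$ for the Hodge diamond of $X$.

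The complex bordism ring is denoted by $\Omega=\bigoplus_k\Omega_k$ and is graded by \emph{complex} dimension. A class in $\Omega_k$ is determined by its Chern numbers \cite{Stong}. The class of $X$ is $[X]$, and $\Td$ is the Todd genus. A polynomial $f\in\Z[z]$ is \emph{palindromic of weight $n$} if $z^nf(1/z)=f(z)$. Weights add under multiplication. We put
$$t=(1-z)^2,$$
so that $t$ and $z$ both have weight $2$.

\subsection{Formal Hodge diamonds}

\begin{defn}[Formal diamond]
A \emph{formal diamond} of dimension $n$ is an array of integers $h=(h^{p,q})_{0\leq p,q\leq n}$ with $h^{p,q}=h^{q,p}=h^{n-p,n-q}$. Its \emph{genus} and its \emph{Euler characteristic} are
$$\varphi(h)=\sum_{p,q}(-1)^{p+q}h^{p,q}z^p,\qquad e(h)=\varphi(h)|_{z=1}.$$
It is \emph{of Calabi--Yau type} if $h^{0,0}=h^{n,0}=1$ and $h^{p,0}=0$ for $0<p<n$.
\end{defn}

The polynomial $\varphi(h)$ is palindromic of weight $n$. For $h=h(X)$ it is the $\chi_y$-genus of $X$ at $y=-z$. By the Hirzebruch--Riemann--Roch theorem \cite{Hirzebruch}, it depends only on $[X]$ and defines a ring homomorphism $\varphi:\Omega\to\Z[z]$. The values of $\varphi(X)$ at $z=0$, $1$, and $-1$ are the Todd genus, the Euler characteristic, and the signature.

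\begin{defn}[Admissible polynomial]
A palindromic polynomial $f=\sum_p f_pz^p$ of weight $n$ is \emph{admissible} if
\begin{align}
&\sum_p\big(3(2p-n)^2-n\big)f_p=0, \label{Eq:LW}\\
&f(1)\equiv 0 \pmod 8\qquad\text{in case } n\equiv 2\pmod 8. \label{Eq:Och}
\end{align}
A formal diamond is \emph{admissible} if its genus is.
\end{defn}

\subsection{The main theorem and its consequences}

\begin{thm}\label{Thm:Main}
Let $n\geq3$ and let $h$ be a formal diamond of dimension $n$ and of Calabi--Yau type. Then $h$ is admissible if and only if there are Calabi--Yau $n$-folds $Y_1,\dots,Y_r$ and integers $m_1,\dots,m_r$ such that
$$h=\sum_i m_i\,h(Y_i),\qquad \sum_i m_i=1.$$
\end{thm}

Thus, if an equation $\sum a_{p,q}h^{p,q}=a$ or a congruence $\sum a_{p,q}h^{p,q}\equiv a \pmod M$ holds for all Calabi--Yau $n$-folds, then it holds for every formal diamond of Calabi--Yau type that satisfies \eqref{Eq:LW} and \eqref{Eq:Och}.

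\begin{cor}\label{Cor:gcd}
The greatest common divisor of the Euler characteristics of all Calabi--Yau $n$-folds is
$$
d(n)=\begin{cases}
48/\gcd(n-3,24)&\text{if $n$ is odd},\\
48/\gcd(n,24)&\text{if } n\equiv 2\pmod 8,\\
24/\gcd(n,24)&\text{otherwise.}
\end{cases}
$$
In particular, a Calabi--Yau $n$-fold with odd Euler characteristic exists if and only if $8\mid n$.
\end{cor}

To include the Chern numbers, let $\Sigma_n\subset\Omega_n$ be the subgroup of classes represented by $\mathrm{SU}$-manifolds. Let $\mathcal C_n$ be the group of pairs $(h,x)$ consisting of a formal diamond $h$ of dimension $n$ and a class $x\in\Sigma_n$ such that
$$h^{n,0}=h^{0,0},\qquad h^{p,0}=0\quad(0<p<n),\qquad \varphi(h)=\varphi(x).$$

\begin{thm}\label{Thm:Chern}
Let $n\geq3$. The subgroup of $\mathcal C_n$ generated by the pairs $(h(Y),[Y])$, with $Y$ a Calabi--Yau $n$-fold, contains $2\,\mathcal C_n$. It is equal to $\mathcal C_n$ if $4\nmid n$.
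\end{thm}

In particular, every rational linear relation among the Hodge and Chern numbers of Calabi--Yau $n$-folds follows from the symmetries and the border of the diamond, the Hirzebruch--Riemann--Roch theorem, and $c_1=0$.

\subsection{Strategy}

Fano manifolds, unlike Calabi--Yau manifolds, are closed under products. We therefore carry out all multiplicative constructions on a Fano manifold $P$ of dimension $n+1$ and pass to an anticanonical divisor $Y\subset P$ only at the end. This passage is linear: the rows $p+q<n$ of $h(Y)$ are those of $h(P)$, and the middle row is then fixed by $\varphi(Y)$, which depends linearly on $[P]$.

We first show that Riemann--Roch is the only linear condition linking $h(P)$ to $[P]$. The middle row of $h(P)$ is not inherited by $Y$ and can be used to absorb this condition. The problem is thereby reduced to finding the possible genera $\varphi(Y)$. These form an ideal in a ring of palindromic polynomials, and a few examples of dimension at most eight produce enough of its elements. The argument reaches every admissible diamond with even Euler characteristic. For odd Euler characteristic we use triple covers of powers of the Grassmannian $\Gr(2,6)$.

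\subsection{Organization of the paper}

Section \ref{Sec:Genus} recalls the known constraints and puts them in normal form. Section \ref{Sec:Fano} treats Fano manifolds and their anticanonical divisors, and Section \ref{Sec:Odd} constructs the triple covers. The genera of anticanonical divisors are studied in Section \ref{Sec:Ideal}, and the results above are proved in Section \ref{Sec:Proofs}. Section \ref{Sec:Example} works out dimensions eight and ten, Section \ref{Sec:Tables} contains tables, and Section \ref{Sec:Discussion} describes what remains open. Appendix \ref{App} collects the polynomial identities that we use.

\section{The Genus of a Calabi--Yau Manifold}\label{Sec:Genus}

\subsection{The theorems of Libgober--Wood and Ochanine}

\begin{thm}[Libgober--Wood, \cite{LW}]\label{Thm:LW}
For every variety $X$ of dimension $n$,
$$\sum_{p,q}(-1)^{p+q}\big(3(2p-n)^2-n\big)h^{p,q}(X)=2\int_X c_1c_{n-1}.$$
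\end{thm}

\begin{thm}[Ochanine, \cite{Ochanine}]\label{Thm:Och}
The signature of a closed spin manifold of real dimension $8k+4$ is divisible by $16$.
\end{thm}

The congruence in the next lemma is \cite[Proposition 2.4]{Gritsenko}. We include a short derivation.

\begin{lem}\label{Lem:Necessary}
The Hodge diamond of a Calabi--Yau $n$-fold is admissible.
\end{lem}

\begin{proof}
Equation \eqref{Eq:LW} is Theorem \ref{Thm:LW}. Suppose that $n=2m$ with $m\equiv1\pmod 4$. Let $a_j=a_{-j}$ be the coefficient of $z^{m+j}$ in the genus, and put $U=\sum_{j\text{ odd}}a_j$. The signature is $-(e-2U)$, so $e\equiv 2U\pmod{16}$ by Theorem \ref{Thm:Och}. Pairing $j$ with $-j$ gives $\sum_j j^2a_j\equiv U\pmod 8$. Hence \eqref{Eq:LW} yields
$$me=6\sum_j j^2a_j\equiv 6U\equiv 3e\pmod{16}.$$
Since $m-3\equiv2\pmod4$, we get $8\mid e$.
\end{proof}

\subsection{A normal form for palindromic polynomials}

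\begin{lem}\label{Lem:Normal}
Let $f$ be palindromic of weight $n\geq 3$, with $f(0)=0$ if $n$ is odd. There are unique integers $g_0,\dots,g_m$ such that
$$
f=\sum_{j=0}^m g_j\,t^jz^{m-j}\quad\text{if } n=2m,\qquad
f=z(1+z)\sum_{j=0}^m g_j\,t^jz^{m-j}\quad\text{if } n=2m+3.
$$
In both cases \eqref{Eq:LW} is equivalent to $12g_1=mg_0$, where $g_1=0$ if $m=0$. If $f$ is admissible, then $d(n)$ divides $f(1)$.
\end{lem}

\begin{proof}
A palindromic polynomial of weight $2m$ is determined by its coefficients of $z^0,\dots,z^m$, and the lowest term of $t^jz^{m-j}$ is $z^{m-j}$. This gives the first expansion. If $n$ is odd, then $f(-1)=0=f(0)$, so $f$ is $z(1+z)$ times a palindromic polynomial of weight $n-3$. This gives the second.

Put $z=\exp(x)$. Equation \eqref{Eq:LW} says that
$$z^{-n/2}f=f(1)\Big(1+\frac{n}{24}x^2\Big)+O(x^4).$$
We have $t/z=x^2+O(x^4)$ and $z^{-3/2}\cdot z(1+z)=2\big(1+\frac{3}{24}x^2\big)+O(x^4)$. So in both cases the equation becomes $g_1=\frac{2m}{24}g_0$. It follows that $12/\gcd(m,12)$ divides $g_0$. Now $f(1)=g_0$ for $n$ even and $f(1)=2g_0$ for $n$ odd. Together with \eqref{Eq:Och}, this proves the last assertion.
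\end{proof}

\begin{defn}
For $n\geq3$, let $\Lambda_n$ be the group of admissible polynomials $f$ of weight $n$ with $f(0)=0$. Let $K_n\subset\Lambda_n$ be the subgroup defined by $f(1)=0$.
\end{defn}

The difference of the genera of two Calabi--Yau $n$-folds lies in $\Lambda_n$. When $n=2m$, the condition $f(0)=0$ means $g_m=0$. Lemma \ref{Lem:Normal} therefore shows that
\begin{equation}\label{Eq:Values}
\{f(1): f\in\Lambda_n\}=d(n)\,\Z,
\end{equation}
and that $K_n$ has the basis
\begin{equation}\label{Eq:Kn}
\begin{aligned}
&t^jz^{m-j}, &&2\leq j\leq m-1, &&\text{if } n=2m,\\
&z(1+z)\,t^jz^{m-j}, &&2\leq j\leq m, &&\text{if } n=2m+3.
\end{aligned}
\end{equation}

\section{Hodge and Chern Numbers of Fano Manifolds}\label{Sec:Fano}

\subsection{The realization theorem}

\begin{thm}[Milnor, Novikov; see \cite{Stong,BP}]\label{Thm:Milnor}
The ring $\Omega$ is generated by the projective spaces and the smooth hypersurfaces $H_{i,j}\subset\PP^i\times\PP^j$ of bidegree $(1,1)$, where $1\leq i\leq j$.
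\end{thm}

The variety $H_{i,j}$ is a projective bundle over $\PP^i$, and its anticanonical bundle is the restriction of $\OO(i,j)$. Hence each group $\Omega_N$ is generated by very ample Fano manifolds whose Hodge diamonds are \emph{diagonal}, meaning that $h^{p,q}=0$ for $p\neq q$.

The next theorem is the Fano analogue of the description of the Chern--Hodge ring in \cite{KS}. As in \cite{KS,PS}, we use formal differences of products and blowups to isolate individual Hodge numbers.

\begin{thm}\label{Thm:Fano}
Let $N\geq 1$ and $\xi\in\Omega_N$. Let $g$ be a formal diamond of dimension $N$ with $g^{p,0}=0$ for $p>0$ and $\varphi(g)=\varphi(\xi)$. Then there are very ample Fano manifolds $P_i$ of dimension $N$ and integers $m_i$ such that
$$g=\sum_i m_i\,h(P_i),\qquad \xi=\sum_i m_i[P_i].$$
\end{thm}

\begin{proof}
Write $H(X)=\sum h^{p,q}(X)u^pv^q$. For $k\geq1$, let $W_k$ be a smooth hypersurface of degree $k+2$ in a hyperplane of $\PP^{k+2}$. It has dimension $k$ and $h^{k,0}(W_k)=1$. Let $M_k$ be the blowup of $\PP^{k+2}$ along $W_k$, with exceptional divisor $E$, and let $L$ be the pullback of the hyperplane class. The ideal sheaf of $W_k$ is generated by forms of degree $k+2$. So the linear systems $|L|$ and $|(k+2)L-E|$ embed $M_k$ in a product of two projective spaces, and $-K_{M_k}=(k+3)L-E$ is very ample. The blowup formula gives
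$$H(M_k)=H(\PP^{k+2})+uv\,H(W_k).$$

Let $Z$ be the formal difference $\PP^1\times\PP^1-\PP^2$, so that $H(Z)=uv$. For $1\leq q<p$ with $p+q\leq N$, put
$$X_{p,q}=M_{p-q}\times Z^{\,q-1}\times\PP^{N-p-q}.$$
When expanded, this is an integer combination of very ample Fano manifolds of dimension $N$. By the K\"unneth formula, its Hodge numbers satisfy
$$
h^{a,b}(X_{p,q})=
\begin{cases}
0&\text{if } a-b>p-q,\\
0&\text{if } a-b=p-q \text{ and } b<q,\\
1&\text{if } (a,b)=(p,q).
\end{cases}
$$
Order the pairs $(p,q)$ first by decreasing $p-q$ and then by increasing $q$. The square matrix $\big(h^{a,b}(X_{p,q})\big)$ is then triangular with ones on the diagonal. So some integer combination $X$ of the $X_{p,q}$ satisfies $h^{p,q}(X)=g^{p,q}$ whenever $1\leq q<p$ and $p+q\leq N$. The same equality holds for $q=0<p$, where both sides vanish. By symmetry it holds for all $p\neq q$.

By Theorem \ref{Thm:Milnor}, we can add to $X$ a combination of very ample Fano manifolds with diagonal Hodge diamonds to obtain a combination $X'$ with $[X']=\xi$. Then $g-h(X')$ is a diagonal formal diamond whose genus is $\varphi(g)-\varphi(\xi)=0$. The entries of a diagonal diamond are the coefficients of its genus, so $g=h(X')$.
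\end{proof}

\subsection{Anticanonical divisors}

The operator $\partial:\Omega_{k+1}\to\Omega_k$ of Conner and Floyd \cite{CF} sends a stably complex manifold to a submanifold dual to $c_1$. We set $\partial=0$ on $\Omega_0$. For a polynomial $F$ in the Chern classes, adjunction gives
\begin{equation}\label{Eq:Adjunction}
\int_{\partial\xi}F(c)=\int_\xi c_1\,F\Big(\frac{c}{1+c_1}\Big).
\end{equation}

Let $P$ be a very ample Fano manifold of dimension $n+1\geq4$, and let $Y$ be a general anticanonical divisor. By Bertini's theorem and the Lefschetz hyperplane theorem, $Y$ is a Calabi--Yau $n$-fold with
\begin{equation}\label{Eq:Lefschetz}
[Y]=\partial[P],\qquad h^{p,q}(Y)=h^{p,q}(P)\quad\text{for } p+q<n.
\end{equation}
The classes $[P]$ generate $\Omega_{n+1}$. It follows that for $n\geq 3$ and every $\xi\in\Omega_{n+1}$, the polynomial $\varphi(\partial\xi)$ is admissible and
\begin{equation}\label{Eq:Todd}
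\Td(\partial\xi)=\big(1+(-1)^n\big)\Td(\xi).
\end{equation}

\begin{lem}\label{Lem:Anti}
Let $n\geq3$ and $\xi\in\Omega_{n+1}$. Let $h$ be a formal diamond of dimension $n$ with
$$h^{0,0}=\Td(\xi),\qquad h^{p,0}=0\quad(0<p<n),\qquad \varphi(h)=\varphi(\partial\xi).$$
Then there are Calabi--Yau $n$-folds $Y_i$ and integers $m_i$ such that $h=\sum_i m_i\,h(Y_i)$ and $\partial\xi=\sum_i m_i[Y_i]$.
\end{lem}

\begin{proof}
Put $N=n+1$. Let $g'$ be the formal diamond of dimension $N$ that agrees with $h$ for $p+q<n$ and vanishes for $p+q\in\{n,N\}$. Its remaining entries are given by duality. The polynomial
$$\varphi(\xi)-\varphi(g')=\sum_p b_pz^p$$
is palindromic of weight $N$, and $b_0=\Td(\xi)-h^{0,0}=0$. Define $g$ by replacing the middle row of $g'$ with $g^{p,N-p}=(-1)^Nb_p$. Since $b_p=b_{N-p}$, this is a formal diamond. It satisfies $\varphi(g)=\varphi(\xi)$ and $g^{p,0}=0$ for all $p>0$.

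Choose $P_i$ and $m_i$ for the pair $(g,\xi)$ as in Theorem \ref{Thm:Fano}, and let $Y_i\subset P_i$ be general anticanonical divisors. By \eqref{Eq:Lefschetz}, we have $\sum m_i[Y_i]=\partial\xi$, and the formal diamond $h-\sum m_i\,h(Y_i)$ vanishes for $p+q<n$. By duality it is supported on the middle row, so up to sign its entries are the coefficients of its genus. That genus is $\varphi(h)-\varphi(\partial\xi)=0$.
\end{proof}

\section{Calabi--Yau Manifolds with Odd Euler Characteristic}\label{Sec:Odd}

\begin{thm}\label{Thm:Odd}
For every $k\geq1$, there is a Calabi--Yau manifold $T_k$ of dimension $8k$ with $e(T_k)$ odd.
\end{thm}

\begin{proof}
Let $G=\Gr(2,6)^k$, and let $\OO(1)$ be the exterior product of the Pl\"ucker line bundles. Then $G$ is simply connected of dimension $8k$, with $K_G=\OO(-6)$ and $e(G)=15^k$. Choose a smooth divisor $\Delta\in|\OO(9)|$, and let $\pi:T_k\to G$ be the cyclic triple cover branched along $\Delta$. It is smooth and projective, and
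$$K_{T_k}=\pi^*\big(K_G\otimes\OO(6)\big)=\OO_{T_k},\qquad \pi_*\OO_{T_k}=\OO\oplus\OO(-3)\oplus\OO(-6).$$
By Kodaira vanishing, $T_k$ is connected and $H^i(T_k,\OO_{T_k})=0$ for $0<i<8k$. The reduced ramification divisor is ample on $T_k$ and isomorphic to $\Delta$. Two applications of the Lefschetz theorem give $\pi_1(T_k)\cong\pi_1(\Delta)\cong\pi_1(G)=1$. Finally,
$$e(T_k)=3\big(e(G)-e(\Delta)\big)+e(\Delta)=3\cdot15^k-2e(\Delta)$$
is odd.
\end{proof}

\section{Genera of Anticanonical Divisors}\label{Sec:Ideal}

\subsection{A ring and an ideal}

Let $\mathcal N_k\subset\Omega_k$ be the group of classes for which every Chern number with a factor $c_1$ vanishes, and let $\mathcal N=\bigoplus_k\mathcal N_k$. It contains $\partial\Omega$ and the classes of all $\mathrm{SU}$-manifolds. The following property of $\partial$ is familiar from the theory of $\mathrm{SU}$-bordism \cite{CF,Stong}.

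\begin{lem}\label{Lem:Module}
The group $\mathcal N$ is a subring of $\Omega$. For $\nu\in\mathcal N$ and $\xi\in\Omega$, we have $\partial(\nu\xi)=\nu\,\partial\xi$. In particular, $\partial\nu=0$.
\end{lem}

\begin{proof}
On a product $\nu\times\xi$ we have $c=c(\nu)c(\xi)$ and $c_1=c_1(\nu)+c_1(\xi)$. If $\nu\in\mathcal N$, then every monomial in the Chern classes of the two factors that contains $c_1(\nu)$ integrates to zero. Applying this to both factors shows that $\mathcal N$ is closed under products. It also allows us to replace the two explicit occurrences of $c_1$ in \eqref{Eq:Adjunction} by $c_1(\xi)$. Thus
$$\int_{\partial(\nu\xi)}F(c)=\int_{\nu\times\xi}c_1(\xi)\,F\Big(c(\nu)\frac{c(\xi)}{1+c_1(\xi)}\Big)=\int_{\nu\times\partial\xi}F(c)$$
for every $F$.
\end{proof}

\begin{defn}
Put $R_k=\varphi(\mathcal N_k)$ and $I_k=\varphi(\partial\Omega_{k+1})$. These are groups of palindromic polynomials of weight $k$.
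\end{defn}

By Lemma \ref{Lem:Module}, $R=\bigoplus_kR_k$ is a graded ring and $I=\bigoplus_kI_k$ is an ideal of $R$. Let $S$ be the blowup of $\PP^2$ at nine points. Since $c_1^2(S)=0$, we have $[S]\in\mathcal N_2$. Hence
\begin{equation}\label{Eq:S}
\partial\big([S]^k\big)=0,\qquad \Td\big([S]^k\big)=1\qquad(k\geq1).
\end{equation}

\begin{lem}\label{Lem:ToddZero}
Let $n\geq3$, and let $f\in I_n$ satisfy $f(0)=0$. Then $f=\varphi(\partial\xi)$ for some $\xi\in\Omega_{n+1}$ with $\Td(\xi)=0$.
\end{lem}

\begin{proof}
Write $f=\varphi(\partial\xi)$. If $n$ is even, then $\Td(\xi)=0$ by \eqref{Eq:Todd}. If $n$ is odd, replace $\xi$ by $\xi-\Td(\xi)[S]^{(n+1)/2}$ and use \eqref{Eq:S}.
\end{proof}

\subsection{Four basic polynomials}

Consider the following polynomials, of weights $2$, $3$, $4$, and $8$:
\begin{equation}\label{Eq:ABCD}
A=t+12z,\qquad B=z(1+z),\qquad C=z(t+6z),\qquad D=z^3(t+3z).
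\end{equation}
Their values at $z=1$ are $12$, $2$, $6$, and $3$, and the last three vanish at $z=0$. Up to powers of $z$, they are the $q^0$-terms of the weak Jacobi forms $\phi_{0,1}$, $\phi_{0,3/2}$, $\phi_{0,2}$, and $\phi_{0,4}$ in \cite{Gritsenko}.

\begin{lem}\label{Lem:ABCD}
We have $A,D\in R$ and $2,B,C\in I$.
\end{lem}

\begin{proof}
We have $\varphi(S)=1+10z+z^2=A$ and $\partial[\PP^1]=2$.

A Calabi--Yau threefold $Y$ has $\varphi(Y)=\frac12e(Y)B$ by Lemma \ref{Lem:Normal}. If $Y$ is an anticanonical divisor in $P$, then \eqref{Eq:Adjunction} gives $e(Y)=\int_P(c_1c_3-c_1^2c_2)$. This is $50-250=-200$ for $\PP^4$, and $54-216=-162$ for $\PP^2\times\PP^2$. So $100B$ and $81B$ lie in $I$, and therefore $B\in I$.

By Lemma \ref{Lem:Normal}, $\Lambda_4=\Z\,C$. So two Calabi--Yau fourfolds satisfy $\varphi(Y)-\varphi(Y')=\frac16\big(e(Y)-e(Y')\big)C$. For an anticanonical divisor, \eqref{Eq:Adjunction} gives $e(Y)=\int_P(c_1c_4-c_1^2c_3+c_1^3c_2)$, and we find:
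$$
\begin{array}{|c|c|c|c|c|}
\hline
P & c_1c_4 & c_1^2c_3 & c_1^3c_2 & e(Y)\\
\hline
\PP^5 & 90 & 720 & 3240 & 2610\\
\PP^1\times\PP^4 & 110 & 700 & 2750 & 2160\\
\PP^1\times\PP^1\times\PP^3 & 128 & 672 & 2368 & 1824\\
\hline
\end{array}
$$
Subtracting the second and third rows from the first shows that $75C$ and $131C$ lie in $I$. Therefore $C\in I$.

Finally, take the eightfold $T_1$ of Theorem \ref{Thm:Odd}. Lemma \ref{Lem:Normal} with $m=4$ gives $e(T_1)=g_0=3g_1$. So $g_1$ is odd, and
$$\varphi(T_1)=g_1D+t^2\big(g_2z^2+g_3tz+g_4t^2\big).$$
The left side lies in $R$. The second term on the right is an integer combination of $A^2\cdot t^2$, $A\cdot t^2z$, and $t^2z^2$. By \eqref{Eq:Id1} it is a polynomial in $A,B,C$ with integer coefficients, so it also lies in $R$. Thus $g_1D\in R$. By \eqref{Eq:Id3}, $4D=AB^2-C^2\in R$. Since $g_1$ is odd, $D\in R$.
\end{proof}

\subsection{Realizing admissible polynomials}

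\begin{thm}\label{Thm:Genera}
Let $n\geq3$, and let $f\in\Lambda_n$ with $f(1)$ even. Then $f=\varphi(\partial\xi)$ for some $\xi\in\Omega_{n+1}$ with $\Td(\xi)=0$.
\end{thm}

\begin{proof}
Let $J_n=\{f\in I_n: f(0)=0\}$. The elements of $I_n$ are admissible, so $J_n\subset\Lambda_n$. By Lemma \ref{Lem:ToddZero}, we must show that $f\in J_n$. By \eqref{Eq:Values}, $f(1)$ is a multiple of $d'(n)=\operatorname{lcm}(2,d(n))$. So it suffices to prove that
\begin{enumerate}
\item[(a)] $K_n\subset J_n$;
\item[(b)] some element of $J_n$ takes the value $d'(n)$ at $z=1$.
\end{enumerate}

For (a), Lemmas \ref{Lem:ABCD} and \ref{Lem:Identities} show that $t^jz^i\in R$ for $j\geq2$ and $i\geq0$, and that $t^jz^i\in I$ for $j\geq2$ and $i\geq1$. Since $B\in I$, every element of the basis \eqref{Eq:Kn} lies in $J_n$.

For (b), suppose first that $n=2m$ with $m\geq2$. By Lemma \ref{Lem:ABCD}, the group $J_n$ contains every monomial of weight $n$ in $A,B,C,D$ that involves $B$ or $C$. It also contains twice every such monomial that involves $D$. The value of each of these elements at $z=1$ is a product of powers of $2$ and $3$. We choose two of them, $f_2$ and $f_3$, from the following tables, where $v_\ell$ is the $\ell$-adic valuation:
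$$
\begin{array}{|c|c|c|}
\hline
m & f_2 & v_2(f_2(1))\\
\hline
4k & 2D^k & 1\\
4k+1 & 2AD^k & 3\\
4k+2 & CD^k & 1\\
4k+3 & B^2D^k & 2\\
\hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|}
\hline
m & f_3 & v_3(f_3(1))\\
\hline
3k & B^{2k} & 0\\
3k+1 & AB^{2k} & 1\\
3k+2 & CB^{2k} & 1\\
\hline
\end{array}
$$
In the first two rows of each table we have $k\geq1$, because $m\geq2$. So $f_2$ and $f_3$ do lie in $J_n$. In every row the listed valuation equals that of $d'(n)$. Hence $\gcd(f_2(1),f_3(1))$ divides $d'(n)$, which proves (b).

Now suppose that $n=2m+3$ with $m\geq0$. The same argument applies with the following elements of $J_n$, all of which involve $B$:
$$
\begin{array}{|c|c|c|}
\hline
m & f_2 & v_2(f_2(1))\\
\hline
4k & BD^k & 1\\
4k+1 & ABD^k & 3\\
4k+2 & BCD^k & 2\\
4k+3 & B^3D^k & 3\\
\hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|}
\hline
m & f_3 & v_3(f_3(1))\\
\hline
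3k & B^{2k+1} & 0\\
3k+1 & AB^{2k+1} & 1\\
3k+2 & CB^{2k+1} & 1\\
\hline
\end{array}
$$
The listed valuations are again those of $d'(n)=24/\gcd(m,12)$.
\end{proof}

\section{Hodge and Chern Numbers of Calabi--Yau Manifolds}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
An integer combination of Hodge diamonds of Calabi--Yau $n$-folds is admissible by Lemma \ref{Lem:Necessary}.

Conversely, let $h$ be admissible and of Calabi--Yau type. We first choose a Calabi--Yau $n$-fold $Y_0$ with $e(Y_0)\equiv e(h)\pmod 2$. If $e(h)$ is even, let $Y_0$ be a smooth hypersurface of degree $n+2$ in $\PP^{n+1}$. Its Euler characteristic is even: for $n$ even it is a multiple of the degree, and for $n$ odd it is a multiple of $d(n)$. If $e(h)$ is odd, then $d(n)$ is odd by Lemma \ref{Lem:Normal}. So $n=8k$, and we take $Y_0=T_k$ from Theorem \ref{Thm:Odd}.

The formal diamond $\delta=h-h(Y_0)$ has $\delta^{p,0}=0$ for all $p$. Its genus lies in $\Lambda_n$ and has an even value at $z=1$. By Theorem \ref{Thm:Genera}, $\varphi(\delta)=\varphi(\partial\xi)$ for some $\xi$ with $\Td(\xi)=0=\delta^{0,0}$. By Lemma \ref{Lem:Anti}, $\delta$ is an integer combination of Hodge diamonds of Calabi--Yau $n$-folds. Hence so is $h$, and the sum of the coefficients is $h^{0,0}=1$.
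\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:gcd}]
By Lemmas \ref{Lem:Necessary} and \ref{Lem:Normal}, $d(n)$ divides the Euler characteristic of every Calabi--Yau $n$-fold. By \eqref{Eq:Values}, there is $f\in\Lambda_n$ with $f(1)=d(n)$. Let $\delta$ be the diagonal formal diamond with genus $f$, and let $Y$ be any Calabi--Yau $n$-fold. Theorem \ref{Thm:Main} applies to $h(Y)+\delta$. It shows that $d(n)=e(\delta)$ is an integer combination of Euler characteristics of Calabi--Yau $n$-folds. Finally, $d(n)$ is odd exactly when $8\mid n$.
\end{proof}

For the Chern numbers we need one more classical result.

\begin{thm}[{Conner--Floyd, \cite{CF}; see \cite[Chapter X]{Stong} and \cite{CLP}}]\label{Thm:CF}
If $4\nmid n$, then $\Sigma_n=\partial\Omega_{n+1}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm:Chern}]
Let $(h,x)\in\mathcal C_n$, and suppose that $x=\partial\xi$. If $n$ is even, then \eqref{Eq:Todd} gives $2\Td(\xi)=\Td(x)=2h^{0,0}$. If $n$ is odd, then \eqref{Eq:S} allows us to add a multiple of $[S]^{(n+1)/2}$ to $\xi$ so that $\Td(\xi)=h^{0,0}$. In both cases, Lemma \ref{Lem:Anti} expresses $(h,x)$ as an integer combination of pairs $(h(Y),[Y])$.

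If $4\nmid n$, this applies to every element of $\mathcal C_n$ by Theorem \ref{Thm:CF}. For all $n$ it applies to every element of $2\,\mathcal C_n$, since $2x=\partial(x\,[\PP^1])$ by Lemma \ref{Lem:Module}.
\end{proof}

\section{An Illustrative Example: Eightfolds and Tenfolds}\label{Sec:Example}

The two phenomena at the prime $2$ first appear in dimensions eight and ten. We write $\chi_p=\sum_q(-1)^qh^{p,q}$.

A formal diamond of Calabi--Yau type in dimension eight has sixteen free entries. Equation \eqref{Eq:LW} reads
$$\chi_4=92-25\chi_1+10\chi_2-\chi_3.$$
It expresses $h^{4,4}$ in terms of the other fifteen entries, with integer coefficients. By Theorem \ref{Thm:Main}, these fifteen numbers obey no linear relation and no linear congruence. The group $\Lambda_8$ has the basis
$$t^3z=A^2C+18AB^2-48C^2,\qquad t^2z^2=4C^2-3AB^2,\qquad D=z^3+z^4+z^5.$$
Anticanonical divisors account for the first two elements and for $2D$. The triple cover of $\Gr(2,6)$ supplies the remaining coset, which brings the greatest common divisor of the Euler characteristics down to $3$.

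In dimension ten, the polynomial
$$AD=z^3+11z^4+12z^5+11z^6+z^7$$
satisfies \eqref{Eq:LW}, but its value at $z=1$ is $36$. Start with the Hodge diamond of any Calabi--Yau tenfold and increase $h^{3,3},\dots,h^{7,7}$ by $1,11,12,11,1$. The result still satisfies the Libgober--Wood relation and the Lefschetz inequalities, yet it violates \eqref{Eq:Och}. So the congruence \eqref{Eq:Och} cannot be omitted from Theorem \ref{Thm:Main}.

\section{Tables of Results}\label{Sec:Tables}

A formal diamond of Calabi--Yau type in dimension $n$ has $\lfloor n^2/4\rfloor$ free entries. For $n\geq4$, the entry $h^{1,1}$ occurs in \eqref{Eq:LW} with nonzero coefficient. By Theorem \ref{Thm:Main}, the Hodge diamonds of Calabi--Yau $n$-folds then span an affine lattice of rank $\lfloor n^2/4\rfloor-1$. Table \ref{Tab:Relations} gives the complete list of constraints for $n\leq10$. Table \ref{Tab:gcd} lists $d(n)$, which is periodic in $n$ with period $24$.

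\begin{table}[htb]
\centering
$
\begin{array}{|c|c|l|}
\hline
n & \text{Rank} & \text{Complete list of linear constraints}\\
\hline
3 & 2 & \text{none}\\
4 & 3 & \chi_2=44-4\chi_1\\
5 & 5 & \chi_2=-11\chi_1\\
6 & 8 & \chi_3=-68+14\chi_1-2\chi_2\\
7 & 11 & \chi_3=17\chi_1-5\chi_2\\
8 & 15 & \chi_4=92-25\chi_1+10\chi_2-\chi_3\\
9 & 19 & \chi_4=-23\chi_1+11\chi_2-3\chi_3\\
10 & 24 & 5\chi_5=-580+182\chi_1-98\chi_2+38\chi_3-2\chi_4,\quad 8\mid e\\
\hline
\end{array}
$
\caption{The affine lattice spanned by the Hodge diamonds of Calabi--Yau $n$-folds.}
\label{Tab:Relations}
\end{table}

\begin{table}[htb]
\centering
$
\begin{array}{|c|cccccccccccc|}
\hline
n & 3&4&5&6&7&8&9&10&11&12&13&14\\
d(n) & 2&6&24&4&12&3&8&24&6&2&24&12\\
\hline
n & 15&16&17&18&19&20&21&22&23&24&25&26\\
d(n) & 4&3&24&8&6&6&8&12&12&1&24&24\\
\hline
\end{array}
$
\caption{The greatest common divisor of the Euler characteristics of Calabi--Yau $n$-folds.}
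\label{Tab:gcd}
\end{table}

\section{Discussion}\label{Sec:Discussion}

Theorem \ref{Thm:Main} shows that, once the symmetries and the border of the diamond are fixed, every linear constraint on the Hodge numbers of Calabi--Yau manifolds comes from index theory. Two families suffice to exclude all others: anticanonical divisors in Fano manifolds, and triple covers of powers of $\Gr(2,6)$. The reflection $h^{p,q}\mapsto h^{n-p,q}$ preserves the Calabi--Yau type and multiplies the genus by $(-1)^n$. Hence no linear relation or linear congruence among Hodge numbers can obstruct the existence of a mirror.

We do not determine which admissible diamonds belong to a single manifold. Nonlinear constraints are to be expected: the Hodge numbers of Calabi--Yau manifolds are conjecturally bounded in each dimension, and a recent preprint of Xu \cite{Xu} gives such a bound for threefolds. Boundedness would also rule out an analogue of the theorem of Paulsen and Schreieder \cite{PS}.

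One part of the linear problem for Chern numbers remains open. When $4$ divides $n$, Theorem \ref{Thm:Chern} shows only that the quotient of $\mathcal C_n$ by the subgroup generated by Calabi--Yau $n$-folds is annihilated by $2$. We do not know whether this quotient always vanishes. Theorem \ref{Thm:Main} does not depend on the answer.

\appendix

\section{Polynomial Identities}\label{App}

Let $A,B,C,D$ be as in \eqref{Eq:ABCD}, and note that $B^2=z^2(t+4z)$. Direct expansion gives the following identities, each homogeneous for the weight:
\begin{gather}
t^2=A^2-24C,\qquad t^2z=AC-18B^2,\qquad t^2z^2=4C^2-3AB^2, \label{Eq:Id1}\\
t^2z^3=3B^2C-2AD,\qquad t^2z^4=9B^4-8CD, \label{Eq:Id2}\\
4D=AB^2-C^2,\qquad z^4=B^2z-D. \label{Eq:Id3}
\end{gather}
Identities of this kind appear, for Jacobi forms, in the proof of \cite[Theorem 1.9]{Gritsenko}. That theorem also implies the first assertion of the next lemma.

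\begin{lem}\label{Lem:Identities}
Let $j\geq2$ and $i\geq0$. Then $t^jz^i$ is an integer combination of monomials of weight $2(i+j)$ in $A,B^2,C,D$. If $i\geq1$, the combination can be chosen so that each term has an even coefficient or involves $B^2$ or $C$.
\end{lem}

\begin{proof}
Regard $t$ and $z$ as independent variables of weight $2$. Let $\mathcal S\subset\Z[t,z]$ be the graded subring generated by $A,B^2,C,D$. The identities above hold in $\Z[t,z]$. Since $t=A-12z$, we have $\Z[t,z]=\mathcal S[z]$. Since $z^4=B^2z-D$, this ring is generated as an $\mathcal S$-module by $1,z,z^2,z^3$.

Therefore $t^2\Z[t,z]$ is generated over $\mathcal S$ by $t^2,\dots,t^2z^3$, and $t^2z\,\Z[t,z]$ is generated over $\mathcal S$ by $t^2z,\dots,t^2z^4$. By \eqref{Eq:Id1} and \eqref{Eq:Id2}, all these generators lie in $\mathcal S$, and those in the second list lie in the ideal of $\mathcal S$ generated by $2$, $B^2$, and $C$.
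\end{proof}

\end{document}
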